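\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\def\cG{\mathcal{G}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Short Proofs of Infinite Coexistence and Its Consequences in the Border-Collision Normal Form.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The two-dimensional border-collision normal form is a continuous map of the plane with two affine pieces.
Simpson showed that along an explicit curve of parameter values it has an attracting cycle and a saddle cycle
of period $3k+2$ for every $k \ge 1$.
He also showed that infinite coexistence of this type forces three algebraic conditions and a homoclinic orbit.
This paper gives short, self-contained proofs of both theorems with their original hypotheses and conclusions.
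For the first, six iterates of one point determine coordinates in which all the cycles can be written down,
and admissibility is read from a single triangle.
For the second, two a priori bounds replace a case-by-case asymptotic analysis.
\end{abstract}

\section{Introduction}
\label{sec:intro}

When a fixed point of a continuous, piecewise-smooth map meets a switching manifold,
the nearby dynamics is governed, to leading order, by a piecewise-linear map.
In the plane this map can generically be brought to the border-collision normal form of Nusse and Yorke \cite{NuYo92},
\begin{equation}
f(x,y) = \begin{cases} f^L(x,y) \;, & x \le 0 \;, \\ f^R(x,y) \;, & x \ge 0 \;, \end{cases}
\qquad
f^J(x,y) = \left( \tau_J x + y + \mu ,\; -\delta_J x \right) .
\label{eq:f}
\end{equation}
The half-maps $f^L$ and $f^R$ agree on the switching manifold $x=0$, so $f$ is continuous, and indeed globally Lipschitz.

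Simpson \cite{Si14} discovered that (\ref{eq:f}) can have infinitely many attractors, and his paper has two principal results.
Theorem 3.1 of \cite{Si14} gives necessary conditions for infinitely many cycles with itineraries $\cX^k \cY$ to be stable.
Theorem 6.1 of \cite{Si14} shows that the phenomenon occurs, with $\cX = RLR$ and $\cY = LR$.
Related examples had appeared for a map with three pieces \cite{GaTr83} and in an area-preserving setting \cite{DoLa08}.
Later work treats perturbations of the scenario \cite{Si14b},
its realization in grazing-sliding bifurcations \cite{Si17},
and the unfolding of the underlying homoclinic connection \cite{Si20}.
The closest subsequent work is that of Simpson and Tuffley \cite{SiTu17},
who extend the necessary conditions to $N$ dimensions and prove a converse.
The converse is general but asymptotic in $k$,
whereas Theorem 6.1 of \cite{Si14} covers every $k \ge 1$ and includes a second family of saddles.

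The purpose of this paper is to prove both results of \cite{Si14} more simply.
The original proof of the existence theorem rests on ten determinant formulas, five for each family of cycles.
One of these is derived, with the help of computer algebra,
and the other derivations and most of the sign checks are omitted for reasons of length.
No such formulas are needed here.
In suitable coordinates the half-map $f^R$ exchanges the two coordinates of each point on a certain line.
Since $RLR$ is $R$ followed by $LR$, this exchange closes up the attracting cycles,
and their admissibility reduces to one inequality.
The original proof of the necessary conditions solves for the cycles
and then excludes the unwanted parameter regimes one at a time.
Here the cycles are bounded before anything is solved for, and the conditions follow by taking limits.

Several ingredients are borrowed.
From \cite{Si14} come the parameter values, the use of eigen-coordinates,
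the orbit with two points on the switching manifold, the trace argument in \S\ref{sec:necessary},
and the idea of comparing two points of a cycle that straddle the switching manifold.
That the points with a given itinerary form a convex set is standard, see for instance \cite{SiTu17}.
Describing a passage near a saddle by its incoming stable coordinate and outgoing unstable coordinate
is a classical device of Shilnikov, see \cite{GaSi72}.
No result of these papers is used in the proofs.

Notation is fixed in \S\ref{sec:periodic}.
The necessary conditions are proved in \S\ref{sec:necessary} and the existence theorem in \S\ref{sec:sufficient};
these two sections can be read independently.
Some closing comments are made in \S\ref{sec:conc}.

\section{Periodic solutions and itineraries}
\label{sec:periodic}

For a word $\cS = \cS_0 \cdots \cS_{n-1}$ in the letters $L$ and $R$, put
$f^{\cS} = f^{\cS_{n-1}} \circ \cdots \circ f^{\cS_0}$, and let $M_{\cS}$ be the linear part of this affine map.
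A word is {\it primitive} if it is not a power of a shorter word.

Given a point $p_0$, let $p_{i+1} = f^{\cS_i}(p_i)$ for $0 \le i < n$, and write $x(p)$ for the $x$-coordinate of a point $p$.
We say that $p_0$ {\it follows} $\cS$ if $x(p_i) \le 0$ whenever $\cS_i = L$ and $x(p_i) \ge 0$ whenever $\cS_i = R$.
In this case the $p_i$ are the iterates of $p_0$ under $f$.
If all $n$ inequalities are strict, then $p_0$ follows $\cS$ {\it strictly}.

If $p_n = p_0$, the points $p_i$ form an {\it $\cS$-cycle}, which is {\it admissible} if $p_0$ follows $\cS$.
There is a unique $\cS$-cycle exactly when $\det(I - M_{\cS}) \ne 0$.
For an admissible cycle with no points on the switching manifold, $f^n = f^{\cS}$ near $p_0$.
If such a cycle is stable, the eigenvalues of $M_{\cS}$ therefore lie in the closed unit disk, so that
\begin{equation}
\left| {\rm trace}(M_{\cS}) \right| \le 2 \;, \qquad \left| \det(I - M_{\cS}) \right| \le 4 \;.
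\label{eq:stable}
\end{equation}
It is asymptotically stable if they lie in the open unit disk, that is, if
\begin{equation}
\det(M_{\cS}) < 1 \;, \qquad \left| {\rm trace}(M_{\cS}) \right| < 1 + \det(M_{\cS}) \;.
\label{eq:asyStable}
\end{equation}
It is of saddle-type if one eigenvalue lies inside the unit circle and the other outside.

\section{Conditions forced by infinite coexistence}
\label{sec:necessary}

Let $\cX$ and $\cY$ be words of lengths $n_{\cX}$ and $n_{\cY}$,
and suppose $M_{\cX}$ has eigenvalues $0 \le \lambda_1 < 1 < \lambda_2$.
Take affine coordinates $[u,v]$ with origin at the fixed point of $f^{\cX}$ and axes along the eigenvectors.
Square brackets will always distinguish such coordinates from $(x,y)$.
Then, for some constants $\gamma_{ij}$, $\sigma_i$ and $h_i$,
\begin{align*}
f^{\cX}[u,v] &= [\lambda_1 u ,\; \lambda_2 v] \;, \\
f^{\cY}[u,v] &= [\gamma_{11} u + \gamma_{12} v + \sigma_1 ,\; \gamma_{21} u + \gamma_{22} v + \sigma_2] \;, \\
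x &= h_0 + h_1 u + h_2 v \;.
\end{align*}
The following is Theorem 3.1 of \cite{Si14}.

\begin{theorem}
Let $\mu \ne 0$ and $\cS[k] = \cX^k \cY$, with $\cX$ primitive and $\cX_0 \ne \cY_0$.
Assume that the eigenvalues of $M_{\cX}$ satisfy $0 \le \lambda_1 < 1 < \lambda_2$
and that the $v$-axis is not parallel to the switching manifold (that is, $h_2 \ne 0$).
Assume also that, for all $k$ in an infinite set $\cG$ of positive integers,
the $\cS[k]$-cycle is unique, admissible, stable, and disjoint from the switching manifold.
Then
\begin{enumerate}[label=\roman{*})]
\item
$f^{\cY}$ sends the $v$-axis into the $u$-axis (that is, $\gamma_{22} = \sigma_2 = 0$);
\item
$\lambda_1 \ne 0$ and $\lambda_2 = 1/\lambda_1$;
\item
the $\cX$-cycle is admissible, and as $k \to \infty$ the $\cS[k]$-cycles converge to an orbit homoclinic to it.
\end{enumerate}
\label{th:necessary}
\end{theorem}

The convergence in (iii) holds point by point,
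and also in the Hausdorff metric once the $\cX$-cycle is adjoined to the homoclinic orbit.

\begin{proof}
For $k \in \cG$, the points of the $\cS[k]$-cycle at which a block $\cX$ or $\cY$ begins have the form
\[
w_j = \left[ \lambda_1^j u_k ,\; \lambda_2^{j-k} v_k \right] , \qquad j = 0,\ldots,k \;.
\]
The cycle closes because $f^{\cY}(w_k) = w_0$, that is,
\begin{equation}
u_k = \gamma_{11} \lambda_1^k u_k + \gamma_{12} v_k + \sigma_1 \;, \qquad
\lambda_2^{-k} v_k = \gamma_{21} \lambda_1^k u_k + \gamma_{22} v_k + \sigma_2 \;.
\label{eq:closing}
\end{equation}
Since $\cX_0 \ne \cY_0$, the points $w_{k-1}$ and $w_k$ lie strictly on opposite sides of the switching manifold.
We use this pair of points to obtain two bounds.

First, the Lipschitz map $f^{n_{\cX}+n_{\cY}}$ sends $w_{k-1}$ to $w_0$ and $w_k$ to $w_1$.
The $u$-coordinates of these images differ by $(1-\lambda_1) u_k$, so
$(1-\lambda_1) |u_k| \le C_0 \big( \lambda_1^{k-1} |u_k| + |v_k| \big)$ with $C_0$ independent of $k$.
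Thus, after discarding finitely many elements of $\cG$, there is a constant $C$ with
\begin{equation}
|u_k| \le C |v_k| \;, \qquad k \in \cG \;.
\label{eq:bound}
\end{equation}
Second, by (\ref{eq:bound}),
\[
x(w_{k-1}) = h_0 + \left( h_2/\lambda_2 + o(1) \right) v_k \;, \qquad
x(w_k) = h_0 + \left( h_2 + o(1) \right) v_k \;.
\]
If $|v_k| \to \infty$ along a subsequence, both numbers would eventually have the sign of $h_2 v_k$, which is impossible.
So $v_k$ is bounded on $\cG$, and hence so is $u_k$.

\begin{enumerate}[label=\roman{*})]
\item
By (\ref{eq:stable}), ${\rm trace}(M_{\cS[k]}) = \gamma_{11} \lambda_1^k + \gamma_{22} \lambda_2^k$ is bounded on $\cG$, so $\gamma_{22} = 0$.
Letting $k \to \infty$ in the second equation of (\ref{eq:closing}) now gives $\sigma_2 = 0$.

\item
The equations (\ref{eq:closing}) have become
\begin{equation}
v_k = \gamma_{21} (\lambda_1 \lambda_2)^k u_k \;, \qquad D_k u_k = \sigma_1 \;,
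\label{eq:closing2}
\end{equation}
where $D_k = 1 - \gamma_{11} \lambda_1^k - \gamma_{12} \gamma_{21} (\lambda_1 \lambda_2)^k = \det(I - M_{\cS[k]})$.
Uniqueness and (\ref{eq:stable}) give $0 < |D_k| \le 4$ on $\cG$.
We have $\sigma_1 \ne 0$, for otherwise $u_k = v_k = 0$ and $w_{k-1} = w_k$.
Therefore $|u_k| \ge |\sigma_1|/4 > 0$.
Together with the two bounds, this shows that $|v_k/u_k| = |\gamma_{21}| (\lambda_1 \lambda_2)^k$
stays between two positive constants on $\cG$.
Hence $\lambda_1 \lambda_2 = 1$.

\item
Now $D_k \to 1 - \gamma_{12} \gamma_{21}$, and this limit is nonzero because $u_k = \sigma_1/D_k$ is bounded on $\cG$.
So for all large $k$, in $\cG$ or not, (\ref{eq:closing2}) defines a unique $\cS[k]$-cycle,
and $u_k$ and $v_k$ tend to limits $u_* \ne 0$ and $v_*$.
Uniformly for $0 \le j \le k/2$,
\[
w_j = \big[ \lambda_1^j u_* ,\, 0 \big] + o(1) \;, \qquad
w_{k-j} = \big[ 0 ,\, \lambda_1^j v_* \big] + o(1) \;.
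\]
The other points of the cycle are images of these under a fixed finite collection of affine maps.
Thus the cycles converge to the sequence with itinerary $\cdots \cX \cX \cY \cX \cX \cdots$ whose blocks begin at
\[
\ldots ,\; [0, \lambda_1 v_*] ,\; [0, v_*] ,\; [u_*, 0] ,\; [\lambda_1 u_*, 0] ,\; \ldots \;.
\]
Following a word is a closed condition, so by taking the limit along $\cG$ we see that this sequence is an orbit of $f$.
It tends to the $\cX$-cycle in both directions of time, and differs from it because $u_* \ne 0$.
Finally, the points $[\lambda_1^j u_*, 0]$ follow $\cX$, hence so does their limit $[0,0]$,
and the $\cX$-cycle is admissible. \qedhere
\end{enumerate}
\end{proof}

\section{Construction of infinitely many attractors}
\label{sec:sufficient}

The following is Theorem 6.1 of \cite{Si14}, with $d$ written for $\delta_R$.

\begin{theorem}
Let $\mu = 1$, $d > 1$, and
\begin{equation}
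\tau_L = -1 + \frac{1}{d} - \frac{1}{d^2 (d^2+1)} \;, \qquad
\delta_L = \frac{1}{d^2} \;, \qquad
\tau_R = -1 - d \;, \qquad
\delta_R = d \;.
\label{eq:param}
\end{equation}
Put $\cS[k] = (RLR)^k LR$ and $\cS'[k] = (RLR)^k RR$.
For every $k \ge 1$, the $\cS[k]$-cycle of (\ref{eq:f}) is unique, admissible and asymptotically stable,
and the $\cS'[k]$-cycle is unique, admissible and of saddle-type.
\label{th:existence}
\end{theorem}

Throughout this section
\[
\lambda = \frac{d}{d^2+1} \;, \qquad K = d^2+d+1 \;, \qquad \kappa = \frac{K}{d+1} \;,
\]
so that $0 < \lambda < \frac{1}{2}$ and $\kappa > d > 1$.
We use the affine coordinates
\begin{equation}
u = d(1+y) - (d-1) x \;, \qquad v = 1 - x - (d-1) y \;,
\label{eq:uv}
\end{equation}
whose Jacobian determinant is $(d-1)^2 + d > 0$.
Everything we need to know about $f$ is contained in the following seven points, which satisfy $P_{i+1} = f(P_i)$:
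\begin{equation}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccccc}
 & P_0 & P_1 & P_2 & P_3 & P_4 & P_5 & P_6 \\ \hline
x & \frac{1}{d} & 0 & 0 & 1 & -d & \frac{\lambda}{d^2} & 1 + \lambda - \frac{\lambda}{d} \\
y & \frac{1}{d} & -1 & 0 & 0 & -d & \frac{1}{d} & -\frac{\lambda}{d} \\ \hline
u & \frac{1}{\lambda} & 0 & d & 1 & 0 & & \lambda \\
v & 0 & d & 1 & 0 & d^2+1 & & 0
\end{array}
\label{eq:table}
\end{equation}
The entries follow by substitution into (\ref{eq:f}) and (\ref{eq:uv}), and the two blank ones are not needed.
For the last column, use $\frac{1}{d} - \frac{\lambda}{d^2} = \lambda$ to find $x$,
and then observe that $P_6 = P_3 + \lambda (P_3 - P_0)$ to find $u$ and $v$.
The coordinates (\ref{eq:uv}) were chosen so that the lines $P_0 P_3$ and $P_1 P_4$ are the axes.

\begin{lemma}
With $\mu = 1$, $d > 1$ and (\ref{eq:param}),
\begin{equation}
f^R[u,v] = [v ,\; K - d u - (1+d) v] \;, \qquad
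f^{RLR}[u,v] = [\lambda u ,\; v/\lambda] \;.
\label{eq:maps}
\end{equation}
The point $O = [0,0]$ has $x > 0$ and $y < 0$, and every point of the open triangle
\[
T = \left\{ [u,v] \;:\; u > 0 ,\; v > 0 ,\; \lambda u + v/d < 1 \right\}
\]
follows $RLR$ strictly.
\label{le:triangle}
\end{lemma}

\begin{proof}
By the first row of (\ref{eq:table}), the three non-collinear points $P_0$, $P_1$, $P_3$ all follow $RLR$.
So $f^R$ sends them to $P_1$, $P_2$, $P_4$, and $f^{RLR}$ sends them to $P_3$, $P_4$, $P_6$.
Since $d/\lambda = d^2+1$, the affine maps on the right of (\ref{eq:maps}) do the same, which proves (\ref{eq:maps}).

Next, $(1-\lambda) O = P_3 - \lambda P_0$, and this gives $y(O) < 0$.
The vector $\xi(p) = \big( x(p) ,\, x(f^R(p)) ,\, x(f^{RL}(p)) \big)$ is an affine function of $p$,
and from the first row of (\ref{eq:table}),
\[
\xi(P_0) = \left( \tfrac{1}{d}, 0, 0 \right) , \qquad
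\xi(P_1) = (0,0,1) \;,
\]
\[
(1-\lambda) \, \xi(O) = \xi(P_3) - \lambda \, \xi(P_0) = \left( 1 - \tfrac{\lambda}{d} ,\, -d ,\, \tfrac{\lambda}{d^2} \right) .
\]
In particular $x(O) > 0$.
A point of $T$ is a convex combination of the vertices $P_0$, $P_1$, $O$ with positive weights,
so there $\xi$ has signs $(+,-,+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:existence}]
Fix $k \ge 1$. We write down the two cycles and then find their multipliers.

\medskip
\noindent{\it The $\cS[k]$-cycle.}
Let
\[
z_j = \frac{\kappa}{1 + \lambda^{k+1}} \left[ \lambda^j ,\; \lambda^{k+1-j} \right] , \qquad j = 0,\ldots,k+1 \;.
\]
By (\ref{eq:maps}), $f^{RLR}(z_j) = z_{j+1}$ for $j \le k$.
Also $f^R[u,v] = [v,u]$ on the line $u + v = \kappa$.
This line contains $z_0$, so $f^R(z_0) = z_{k+1}$.

We claim that $z_j \in T$ for $0 \le j \le k$.
With $\alpha = \lambda^j$ and $\beta = \lambda^{k-j}$, the coordinates of $z_j$ are
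$[u,v] = \kappa [\alpha, \lambda \beta]/(1 + \lambda \alpha \beta)$.
Since $\lambda \kappa (1 + 1/d) = 1 + \lambda$,
\begin{align*}
(1 + \lambda \alpha \beta) \left( 1 - \lambda u - \tfrac{v}{d} \right)
&= 1 + \lambda \alpha \beta - \lambda \kappa \left( \alpha + \tfrac{\beta}{d} \right) \\
&= \lambda \left( (1-\alpha)(1-\beta) + (\kappa - 1)(1-\alpha) + \left( \tfrac{\kappa}{d} - 1 \right)(1-\beta) \right) .
\end{align*}
This is positive because $\kappa > d > 1$, and $\alpha, \beta \in (0,1]$ are not both equal to $1$.
The claim follows.

By Lemma \ref{le:triangle}, $z_1$ strictly follows $(RLR)^k$ to $z_{k+1}$.
By the same lemma $z_0$ strictly follows $RLR$ to $z_1$,
so its image $z_{k+1} = f^R(z_0)$ strictly follows $LR$ to $z_1$.
Thus $z_1$ generates an admissible $\cS[k]$-cycle with no points on the switching manifold.

\medskip
\noindent{\it The $\cS'[k]$-cycle.}
Let $s = K/(K + d \lambda^k) \in (0,1)$ and
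\[
z'_j = s \left[ \lambda^j ,\; d \lambda^{k-j} \right] , \qquad j = 0,\ldots,k \;.
\]
For $j < k$ we have $f^{RLR}(z'_j) = z'_{j+1}$, and $z'_j \in T$ because
$s (\lambda^{j+1} + \lambda^{k-j}) < 2 \lambda < 1$.
Substituting $K = s (K + d \lambda^k)$ into (\ref{eq:maps}) gives
\[
z'_k = s [\lambda^k, d] \;\overset{f^R}{\longmapsto}\; s [d,1] \;\overset{f^R}{\longmapsto}\; s [1, d \lambda^k] = z'_0 \;.
\]
The middle point is $s P_2 + (1-s) O$.
As $P_2$ is the origin of the $(x,y)$-plane, this point has $x > 0$ and $y < 0$, just as $O$ does.
Its $y$-coordinate equals $-d \, x(z'_k)$, so $x(z'_k) > 0$ too.
Thus $z'_k$ strictly follows $RR$,
and $z'_0$ generates an admissible $\cS'[k]$-cycle with no points on the switching manifold.

\medskip
\noindent{\it Stability and uniqueness.}
Let $B$ and $\Lambda = {\rm diag}(\lambda, 1/\lambda)$ be the linear parts of the two maps in (\ref{eq:maps}). Then
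\[
B = \begin{bmatrix} 0 & 1 \\ -d & -1-d \end{bmatrix} , \quad
B^{-1} = \begin{bmatrix} -1-\frac{1}{d} & -\frac{1}{d} \\ 1 & 0 \end{bmatrix} , \quad
B^2 = \begin{bmatrix} -d & -1-d \\ d+d^2 & K \end{bmatrix} .
\]
Since $f^{LR} = f^{RLR} \circ (f^R)^{-1}$, the matrix $M_{\cS[k]}$ is similar to $\Lambda B^{-1} \Lambda^k$,
and hence to $B^{-1} \Lambda^{k+1}$.
Its determinant is $1/d$ and its trace is $-(1 + 1/d) \lambda^{k+1}$, so (\ref{eq:asyStable}) holds.

The matrix $M_{\cS'[k]}$ is similar to $B^2 \Lambda^k$.
Its determinant is $d^2$ and its trace is $K \lambda^{-k} - d \lambda^k > K - d = 1 + d^2$.
Its characteristic polynomial is therefore positive at $0$ and negative at $1$,
so one eigenvalue lies in $(0,1)$ and the other in $(1,\infty)$.

Neither matrix has $1$ as an eigenvalue, so both cycles are unique.
\end{proof}

Read cyclically, $\cS[k]$ contains exactly one isolated $R$, and $\cS'[k]$ contains exactly one run of four $R$'s.
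Both words are therefore primitive, and since they are followed strictly, the cycles have minimal period $3k+2$.
In particular, different values of $k$ give different attractors.

\section{Conclusions}
\label{sec:conc}

The two principal theorems of \cite{Si14} have been proved here from the definition of the map,
with every calculation done by hand.
In Theorem \ref{th:necessary}, a Lipschitz estimate and a sign change bound the cycles,
and stability then leaves only the three stated conditions.
In Theorem \ref{th:existence}, the short orbit (\ref{eq:table}) gives both the maps (\ref{eq:maps})
and the triangle $T$, and large and small values of $k$ are treated alike.

The construction also explains the condition $\tau_R = -1-\delta_R$, which in \cite{Si14} emerges from factoring a polynomial.
It says that $-1$ is an eigenvalue of the linear part of $f^R$,
and this produces the line $u+v = \kappa$ on which $f^R$ exchanges coordinates.
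The map $f^{RLR}$ moves points along the hyperbolas $uv = {\rm const}$.
An attracting cycle arises from each such hyperbola in the positive quadrant
whose two intersections with the line are $k+1$ steps apart, for some $k \ge 1$.

The other two examples in \cite{Si14}, with $\cX = RLLR$ and $\cX = RLRLR$, were located numerically and are not treated here.
In the first of these $\cX$ is again $R$ followed by $\cY$,
and it would be interesting to know whether a similar construction gives its cycles for all $k \ge 1$.

\begin{thebibliography}{9}

\bibitem{DoLa08}
Y.~Do and Y.-C.~Lai.
Multistability and arithmetically period-adding bifurcations in piecewise smooth dynamical systems.
{\em Chaos}, 18:043107, 2008.

\bibitem{GaTr83}
J.M.~Gambaudo and C.~Tresser.
Simple models for bifurcations creating horseshoes.
{\em J. Stat. Phys.}, 32:455--476, 1983.

\bibitem{GaSi72}
N.K.~Gavrilov and L.P.~Shilnikov.
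On three-dimensional dynamical systems close to systems with a structurally unstable homoclinic curve. I.
{\em Math. USSR Sb.}, 17:467--485, 1972.

\bibitem{NuYo92}
H.E.~Nusse and J.A.~Yorke.
Border-collision bifurcations including ``period two to period three'' for piecewise smooth systems.
{\em Phys. D}, 57:39--57, 1992.

\bibitem{Si14}
D.J.W.~Simpson.
Sequences of periodic solutions and infinitely many coexisting attractors in the border-collision normal form.
{\em Int. J. Bifurcation Chaos}, 24, 2014. arXiv:1312.2651.

\bibitem{Si14b}
D.J.W.~Simpson.
Scaling laws for large numbers of coexisting attracting periodic solutions in the border-collision normal form.
{\em Int. J. Bifurcation Chaos}, 24, 2014. arXiv:1403.4678.

\bibitem{Si17}
D.J.W.~Simpson.
Grazing-sliding bifurcations creating infinitely many attractors.
{\em Int. J. Bifurcation Chaos}, 27, 2017. arXiv:1705.10931.

\bibitem{Si20}
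D.J.W.~Simpson.
Unfolding codimension-two subsumed homoclinic connections in two-dimensional piecewise-linear maps.
{\em Int. J. Bifurcation Chaos}, 30, 2020. arXiv:1907.02653.

\bibitem{SiTu17}
D.J.W.~Simpson and C.P.~Tuffley.
Subsumed homoclinic connections and infinitely many coexisting attractors in piecewise-linear maps.
{\em Int. J. Bifurcation Chaos}, 27, 2017. arXiv:1611.00067.

\end{thebibliography}

\end{document}
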